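# Counting subcube partitions by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Balogh and Potapov proved that the number of partitions of the hypercube into subcubes exceeds its number of perfect matchings by a factor that is exponential in the number of vertices, and no larger. We give a short, self-contained proof, with explicit constants in every dimension $d\ge2$. It rests on one application of the Cauchy–Schwarz inequality across a coordinate hyperplane, and uses no random construction, concentration inequality or bound on permanents. A separate section recovers the sharp exponential rate, with an error term of optimal order.

## 1. Introduction

A *$k$-face* of $Q=\{0,1\}^d$ is a subcube of dimension $k$, regarded as a set of vertices. Faces of dimensions $0,1,2$ are *singletons*, *edges* and *squares*. A *tiling* of $U\subseteq Q$ is a partition of $U$ into faces, called its *tiles*.

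Let $f(d)$ be the number of tilings of $Q$, and let $f_S(d)$ count those whose tile dimensions all lie in $S$. Then $m(d)=f_{\{1\}}(d)$ is the number of perfect matchings of the hypercube, and $m'(d)=f_{\{0,1\}}(d)$ is the number of all matchings. Write $f_{\le2}=f_{\{0,1,2\}}$ and
$$n=2^{d-1},\qquad N=(d/e)^n .$$
All logarithms are natural.

### Known results

The main theorem of Alon, Balogh and Potapov [1] is that $f(d)/m(d)=e^{\Theta(n)}$. More precisely, their Propositions 1.5, 1.6 and 1.3 give a constant $c>1$ such that, for $d\ge3$,
$$c^n m'(d)\le f_{\le2}(d)\le f(d)\le (d+1)^n\le e^{n+n/d}N,\qquad N\le m(d).$$

The first inequality is the hard one. Its proof chooses random squares and deletes overlaps. It then shows, by the Azuma and Chernoff inequalities, that the remaining graph is nearly regular, and makes it regular by adding auxiliary vertices. Matchings are counted with Schrijver's bound, while Bregman's inequality controls both the overcount and $m'(d)$. The inequality $N\le m(d)$ is deduced from the Egorychev–Falikman theorem or from Schrijver's bound.

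The strongest result I know is in the recent preprint [2]:
$$\log \frac{f(d)}N=\gamma n+O(nd^{-1/4}),\qquad \gamma=\frac{\sqrt3}{2}-1-\log(\sqrt3-1)=0.1779\ldots$$
That preprint also obtains $\log f_{\{r\}}(d)=(r2^{-r}+o(1))2^d\log d$ for fixed $r\ge2$. Only its abstract was available to me, so I compare with its stated results and not with its proofs.

### What is new

The main contribution is a short proof of the whole theorem of [1] stated above, in the following explicit form.

**Theorem 1.** *For every $d\ge2$,*
$$e^{n/72}\,m'(d)\le f_{\le2}(d)\le f(d)\le(d+1)^n\le e^{n+n/d}N\le e^{n+n/d}\,m(d).$$
*In particular, $e^{n/72}\le f(d)/m(d)\le e^{n+n/d}$.*

Section 2 contains the complete proof. It assumes only Cauchy–Schwarz and elementary calculus. The simplification comes from comparing $f_{\le2}(d)$ with $m'(d)$ directly, without estimating either number. The lemma behind this comparison also proves $m(d)\ge N$.

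Section 3 is not needed for Theorem 1. It gives a self-contained proof of the asymptotic formula of [2] for $f(d)$, and improves the error from $O(nd^{-1/4})$ to its true order $\Theta(nd^{-1/2})$.

**Theorem 2.** *For $d\ge2$,*
$$\gamma n+\frac{n}{\sqrt{3d}}\le\log\frac{f_{\le2}(d)}N\le\log\frac{f(d)}N\le\gamma n+O\!\left(\frac n{\sqrt d}\right).$$

### Sources of the ideas

Lemma 3 is an instance of reflection positivity [5], which Heilmann and Lieb [6] applied to monomer–dimer models. Bounding a logarithmic derivative and then integrating is the occupancy method; see [4]. Section 2.3 follows the strategy of Csikvári [3] for matchings in vertex-transitive bipartite graphs, with Lemma 3 replacing a matching-polynomial identity. The encoding in Section 2.4 is taken unchanged from [1]. The random ordering in Section 3.2 is in the spirit of Radhakrishnan [8] and Luria [7].

## 2. Proof of Theorem 1

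### 2.1. The reflection inequality

Give every $k$-face a weight $w_k\ge0$. The weight $w(C)$ of a family $C$ of faces is the product of the weights of its members. Let $Z(U)$ be the total weight of the tilings of $U$, with $Z(\varnothing)=1$. Put $Z=Z(Q)$, which will be positive in every application, and define
$$r_k=\frac{Z(Q\setminus F)}{Z},\qquad F\text{ a $k$-face}.$$
By symmetry, $r_k$ does not depend on the choice of $F$.

Classifying tilings by the tile that contains a fixed vertex gives
$$\sum_{k=0}^d\binom dk w_kr_k=1. \tag{1}$$
Differentiating the weight of a tiling with respect to $w_k$ deletes one $k$-dimensional tile in all possible ways. There are $2^{d-k}\binom dk$ faces of dimension $k$, so
$$\frac{\partial\log Z}{\partial w_k}=2^{d-k}\binom dk r_k. \tag{2}$$

**Lemma 3.** *For $0\le k<d$ we have $r_{k+1}\ge r_k^2$.*

*Proof.* Let $H$ be the half of $Q$ with last coordinate $0$. Write $X'$ for the mirror image of a set $X$, obtained by flipping the last coordinate. Call a face *crossing* if it meets both $H$ and $H'$. Every crossing face is its own mirror image.

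Let $C$ range over the families of pairwise disjoint crossing faces, and let $V_C$ be the union of $C$. For $X\subseteq H$, put
$$z_C(X)=\begin{cases}Z\bigl(H\setminus(X\cup V_C)\bigr)&\text{if }X\cap V_C=\varnothing,\\ 0&\text{otherwise.}\end{cases}$$
Once the crossing tiles are fixed, the two halves are tiled independently. Since $V_C'=V_C$, for all $X,Y\subseteq H$ we have
$$Z\bigl(Q\setminus(X\cup Y')\bigr)=\sum_C w(C)\,z_C(X)\,z_C(Y).$$
Take a $k$-face $F\subseteq H$, so that $F\cup F'$ is a $(k+1)$-face. By Cauchy–Schwarz,
$$(r_kZ)^2=\Bigl(\sum_C w(C)z_C(F)z_C(\varnothing)\Bigr)^2\le\sum_C w(C)z_C(F)^2\cdot\sum_C w(C)z_C(\varnothing)^2=r_{k+1}Z\cdot Z.\qquad\square$$

### 2.2. The exponential gap

Take $w_0=w_1=1$ and $w_2=\lambda\in[0,1]$, with all other weights zero. Then $Z=m'(d)$ at $\lambda=0$, and $Z=f_{\le2}(d)$ at $\lambda=1$.

We claim that $r_2\ge1/(9d^2)$ for every such $\lambda$. Otherwise Lemma 3 gives $r_1<1/(3d)$ and $r_0<1/\sqrt{3d}$. The left side of (1) is then at most
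$$\frac1{\sqrt{3d}}+\frac{d}{3d}+\binom d2\frac1{9d^2}<\frac12+\frac13+\frac1{18}<1, \tag{3}$$
a contradiction. Hence, by (2),
$$\frac{\partial\log Z}{\partial\lambda}=\frac n2\binom d2r_2\ge\frac{n(d-1)}{36d}\ge\frac n{72}.$$
Integrating over $[0,1]$ gives $f_{\le2}(d)\ge e^{n/72}m'(d)$.

### 2.3. Perfect matchings

Now take $w_0=t\ge0$ and $w_1=1$, with all other weights zero. Then $Z=Z_t$ is a monic polynomial in $t$ of degree $2n$, and $Z_0=m(d)\ge1$.

For $0<x\le d^{-1/2}$, set $t=1/x-xd\ge0$. By (1) and Lemma 3,
$$tr_0+d\,r_0^2\le1=tx+d\,x^2,$$
so $r_0\le x$. By (2), the function
$$h(x)=\log\bigl(x^{2n}Z_t\bigr)+nd\,x^2$$
therefore satisfies
$$h'(x)=2n\,(x-r_0)(x^{-2}+d)\ge0 .$$
As $x\to0$, we have $t\to\infty$ and $xt\to1$, so $h(x)\to0$. Consequently
$$0\le h(d^{-1/2})=\log m(d)-n\log d+n,$$
that is, $m(d)\ge N$.

### 2.4. The encoding

Call a vertex even or odd according to its coordinate sum. In each tile of positive dimension, call the lexicographically first odd vertex the *root*. An even vertex adjacent to the root of its own tile points to that root. Every other even vertex points nowhere.

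There are at most $(d+1)^n$ patterns of pointers, and the pattern determines the tiling. Indeed, the roots are the vertices pointed to, and the tile of a root is the smallest face containing it and all vertices that point to it. The remaining vertices are singletons. Thus
$$f(d)\le(d+1)^n\le e^{n/d}d^n=e^{n+n/d}N.$$
This completes the proof of Theorem 1. $\blacksquare$

## 3. The sharp rate

Put $\varphi(y)=y+y^2/4-\log y-1$ for $y>0$. This convex function has its minimum at $y_0=\sqrt3-1$, and $\varphi(y_0)=\gamma$.

### 3.1. The lower bound in Theorem 2

The argument of Section 2.3 works for any set of allowed dimensions.

**Proposition 4.** *Let $\varnothing\ne S\subseteq\{0,\dots,d\}$, and let $\xi>0$ solve $\sum_{k\in S}\binom dk\xi^{2^k}=1$. Then*
$$\frac{\log f_S(d)}{2n}\ge-\log\xi-1+\sum_{k\in S}\binom dk2^{-k}\xi^{2^k}.$$

*Proof.* For $k\ge1$, take $w_k=\mathbf 1_{k\in S}$ and put $a_k=\binom dkw_k$. For $0<x\le\xi$, take
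$$w_0=t(x)=\frac1x-\sum_{k\ge1}a_kx^{2^k-1}.$$
Then $t'(x)<0$ and $t(\xi)=\mathbf 1_{0\in S}$, so $Z_{t(x)}\ge Z_{t(\xi)}=f_S(d)\ge1$.

Lemma 3 gives $r_k\ge r_0^{2^k}$. Hence (1) yields
$$tr_0+\sum_{k\ge1}a_kr_0^{2^k}\le1=tx+\sum_{k\ge1}a_kx^{2^k},$$
and so $r_0\le x$. By (2), the function
$$h(x)=\frac{\log Z_{t(x)}}{2n}+\log x+\sum_{k\ge1}a_k(1-2^{-k})x^{2^k}$$
has derivative $(r_0-x)t'(x)\ge0$. As before, $Z_t$ is monic of degree $2n$, so $h(x)\to0$ as $x\to0$. Thus $h(\xi)\ge0$. By the equation defining $\xi$, this is the stated inequality. $\square$

For $S=\{r\}$, the proposition gives
$$f_{\{r\}}(d)\ge\left(e^{1-2^r}\binom dr\right)^{2^{d-r}}\qquad(0\le r\le d),$$
an explicit form of the lower bound on $f_{\{r\}}(d)$ in [2].

For $S=\{0,1,2\}$, it gives
$$\frac1n\log\frac{f_{\le2}(d)}N\ge\varphi(d\,\xi^2)+2\xi-\frac{d\,\xi^4}4\ge\gamma+\xi,$$
because $d\,\xi^2\le1$ and $\xi\le1$. By (3), $\xi>1/\sqrt{3d}$. This proves the lower bound in Theorem 2.

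### 3.2. The upper bound in Theorem 2

Fix $x=\sqrt{y_0/d}$. Let $\mathcal F$ be the set of all edges and squares of $Q$, and put
$$A=\sum_{F\in\mathcal F}x^{|F|}\le n\Bigl(y_0+\frac{y_0^2}4\Bigr),\qquad L=(en)^4e^{4\pi n/\sqrt d}.$$

**Lemma 5.** *For $U\subseteq Q$, the number of tilings of $U$ by exactly $K$ members of $\mathcal F$ is at most $L(ex)^{-|U|}A^K/K!$.*

*Proof.* The cases $K=0$ and $K>n$ are trivial, so assume $1\le K\le n$.

Consider the following random process. For $j=K,K-1,\dots,1$, choose $F_j\in\mathcal F$ inside the still uncovered part of $U$, with probability proportional to $(xK/j)^{|F_j|}$. Stop if no choice is available. A given ordered tiling $(F_1,\dots,F_K)$ of $U$ is produced with probability
$$P=\prod_{j=1}^K\frac{(xK/j)^{|F_j|}}{W_j},\qquad W_j=\sum_{\substack{F\in\mathcal F\\F\subseteq F_1\cup\dots\cup F_j}}(xK/j)^{|F|}.$$

Now fix one of the tilings being counted, and order its tiles uniformly at random. All expectations below refer to this order. Put $u=j/K$. A face $F\subseteq U$ that meets $c$ tiles lies in $F_1\cup\dots\cup F_j$ with probability at most $u^c$. Its contribution to $\mathbb EW_j$ is therefore at most $x^{|F|}u^{c-|F|}$.

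Call an edge *inner* if it lies within a tile. Each vertex lies in at most two inner edges. A face $F\in\mathcal F$ contained in $U$ has $c=|F|$ except in the following cases.

- $F$ is an inner edge. These form at most a fraction $2/d$ of all edges of $Q$, and have $c=1$.
- $F$ is a square that contains an inner edge but is not a tile. These form at most a fraction $8/d$ of all squares of $Q$, and have $c\ge2$.
- $F$ is a square tile. These form at most a fraction $1/\binom d2\le4/d^2$ of all squares of $Q$, and have $c=1$.

It follows that
$$\mathbb EW_j\le A\Bigl(1+\frac8{u^2d}+\frac4{u^3d^2}\Bigr)\le A\Bigl(1+\frac4{u^2d}\Bigr)^2 .$$
By Jensen's inequality, and since the integrand below is positive and decreasing,
$$\sum_{j=1}^K\mathbb E\log W_j\le K\log A+2K\int_0^\infty\log\Bigl(1+\frac4{u^2d}\Bigr)\,\mathrm du=K\log A+\frac{4\pi K}{\sqrt d}.$$
For the numerator of $P$, use $\mathbb E|F_j|=|U|/K\le4$ and $K!\le eK(K/e)^K$ to get
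$$\sum_{j=1}^K\mathbb E|F_j|\cdot\log\frac{xK}j\ge|U|\log(ex)-4\log(eK).$$
Therefore
$$\mathbb EP\ge e^{\mathbb E\log P}\ge\frac{(ex)^{|U|}}{LA^K}.$$
The process produces our tiling, in some order, with probability $K!\,\mathbb EP$. These probabilities sum to at most $1$ over all the tilings, which proves the lemma. $\square$

Summing over $K$, each $U$ has at most $Le^A(ex)^{-|U|}$ tilings by edges and squares. To specify a tiling of $Q$, first choose its family $R$ of tiles outside $\mathcal F$, and then tile the rest. This gives
$$f(d)\le Le^A(ex)^{-2n}\sum_R\prod_{F\in R}(ex)^{|F|}\le Le^{A+B}(ex)^{-2n},\qquad B=\sum_{\text{faces }F\notin\mathcal F}(ex)^{|F|}.$$
There are at most $2nd^k$ faces of dimension $k$. Also $x\le d^{-1/2}$, and $k\le\frac34\cdot2^{k-1}$ for $k\ge3$. Hence
$$B\le2n\Bigl(\frac e{\sqrt d}+\sum_{k=3}^d\bigl(e^2d^{-1/4}\bigr)^{2^{k-1}}\Bigr)=O(n/\sqrt d).$$
Since $\log L=O(n/\sqrt d)$ as well,
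$$\log f(d)\le A-2n\log(ex)+O(n/\sqrt d)\le\log N+n\varphi(y_0)+O(n/\sqrt d).$$
This completes the proof of Theorem 2. $\blacksquare$
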